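\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Lg}{\mathcal L_g}
\newcommand{\Mg}{\mathcal M_g}
\newcommand{\tW}{\widetilde W}
\newcommand{\e}{\mathbf e}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Global Singular Solutions]
{Global Singular Solutions to the Yamabe Equation with Prescribed Asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On any closed manifold with positive Yamabe invariant, we construct global solutions of
the Yamabe equation with finitely many singularities whose expansions at given points are
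prescribed to any finite order. We show that the number of singularities cannot be bounded
independently of the order, and we identify all limits of such solutions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

This paper concerns isolated singularities of positive solutions of
\begin{equation}\label{eq-flat}
\Delta u+\frac14n(n-2)u^{\frac{n+2}{n-2}}=0,\qquad n\ge3,
\end{equation}
and of its counterpart on a Riemannian manifold $(M^n,g)$. We write
$$\gamma=\frac{n-2}2,\quad p=\frac{n+2}{n-2},\quad c=\frac{n(n-2)}4,\quad
\Lg=-\Delta_g+\frac{n-2}{4(n-1)}R_g.$$
The metric $u^{4/(n-2)}g$ has scalar curvature $n(n-1)$ exactly when
\begin{equation}\label{eq-Yamabe}
\Mg(u):=-\Lg u+cu^p=0.
\end{equation}

Caffarelli, Gidas, and Spruck \cite{CGS} showed that, at a nonremovable isolated
singularity $x=0$, a positive solution of \eqref{eq-flat} satisfies
\begin{equation}\label{eq-leading}
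|x|^{\gamma}u(x)-\psi(-\ln|x|)\to0\quad\text{as }x\to0.
\end{equation}
Here $\psi$ is a {\it Fowler solution}, that is, a positive periodic (possibly constant)
solution of $\psi''-\gamma^2\psi+c\psi^p=0$. It satisfies $\max\psi<1$. Korevaar, Mazzeo,
Pacard, and Schoen \cite{KMPS} found the next term, and Han, X.~Li, and Y.~Li \cite{HLL}
obtained expansions of every order. The exponents in these expansions are the finite sums
of the {\it indicial roots} $1=\rho_1\le\rho_2\le\cdots$ of $\psi$, recalled in
Section \ref{sec-linear}, and form the {\it index set} of $\psi$. For a general metric,
\eqref{eq-leading} was proved by Marques \cite{Marques} for $n\le5$ and by Z.-C.~Han, Jiang,
Wang, Xiong, and Zhang \cite{HJ1} for $n\le29$. It can fail for $n\ge30$ \cite{HJ2}.

The converse problem has been studied locally and globally. Locally, Han and Y.~Li
\cite[Theorem 1.1]{HL} considered an approximate solution of \eqref{eq-flat} whose order
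$\mu$ is not in the index set. They found an exact solution in a small punctured ball
which agrees with it to order $\mu$. Recently, Han, Hung, and Wu \cite{HHW} proved that
the full expansions converge, and parametrized the local solutions of \eqref{eq-flat}
with a given $\psi$ by harmonic functions. Globally, Schoen \cite{Schoen} and Mazzeo and
Pacard \cite{MP} constructed complete metrics of constant positive scalar curvature on
finitely punctured spheres; see Li and Zhang \cite{LZ} for more general singular sets.
Other manifolds were treated by Byde \cite{Byde} and Silva Santos \cite{Santos}. Chen and
Ma \cite{CM} allow any closed manifold with positive Yamabe invariant and any finite
singular set with at least two points. These global theorems prescribe the singular set,
but not the expansions there.

We ask which local expansions occur in global solutions with finitely many singularities.
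The answer is that all of them do, to any finite order, on any manifold, and independently
at different points.

Throughout, $(M,g)$ is smooth, closed, and connected. Near a given point, $x$ denotes
normal coordinates unless stated otherwise. We say that $u$ has the {\it Fowler rate} at
this point if $C^{-1}\le|x|^\gamma u\le C$ nearby. In that case $u^{4/(n-2)}g$ is complete
there. Our main result reads as follows.

\begin{theorem}\label{thm-main}
Let $(M^n,g)$, $n\ge3$, have positive Yamabe invariant, let
$\Lambda=\{P_1,\dots,P_k\}\subset M$, and let $\mathcal O$ be a neighborhood of $\Lambda$.
For each $j$, let $\psi_j$ be a Fowler solution, $\mu_j>0$ a number which is not an
indicial root of $\psi_j$, and $\widehat u_j$ a $C^2$ function in a punctured neighborhood
of $P_j$ with
\begin{equation}\label{eq-approx}
|x|^{\gamma}\widehat u_j(x)-\psi_j(-\ln|x|)\to0\ \text{ as }x\to0,\qquad
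|x|^{\gamma+2}|\Mg(\widehat u_j)|\le C|x|^{\mu_j}.
\end{equation}
Then there are a finite set $\Lambda'\subset\mathcal O\setminus\Lambda$ and a smooth
positive solution $u$ of \eqref{eq-Yamabe} in $M\setminus(\Lambda\cup\Lambda')$ such that
$u^{4/(n-2)}g$ is complete and, near each $P_j$,
$$|x|^{\gamma}|u(x)-\widehat u_j(x)|\le C'|x|^{\mu_j}.$$
\end{theorem}

Take $M=\R^n\cup\{\infty\}$ with a conformally round metric which is Euclidean on a large
ball. Theorem \ref{thm-main} then shows that the small punctured ball in
\cite[Theorem 1.1]{HL} can be replaced by $\R^n$ minus a finite set, with
$u=O(|x|^{2-n})$ at infinity. The gradient assumptions of \cite{HL} are not needed.
Only the indicial roots are excluded, rather than the whole index set, and this exclusion
is necessary by Remark \ref{rem-root}. For any $g$, the function
$|x|^{-\gamma}\psi_j(-\ln|x|)$ satisfies \eqref{eq-approx} whenever $\mu_j\le2$. In
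particular, the necksizes and phases at $P_1,\dots,P_k$ are arbitrary.

We derive Theorem \ref{thm-main} from a theorem of Mittag-Leffler type.

\begin{theorem}\label{thm-ML}
Let $(M,g)$, $\Lambda$, and $\mathcal O$ be as in Theorem \ref{thm-main}. Let $u_j$ be a
positive solution of \eqref{eq-Yamabe} in a punctured neighborhood of $P_j$ with
\begin{equation}\label{eq-germ}
\limsup_{x\to0}|x|^\gamma u_j(x)<1.
\end{equation}
Then there is an $r>0$ with the following property. For any $N\ge1$ and $\varepsilon>0$,
there are a finite set $\Lambda'\subset\mathcal O\setminus\Lambda$ and a positive solution
$u$ of \eqref{eq-Yamabe} in $M\setminus(\Lambda\cup\Lambda')$, with the Fowler rate on
$\Lambda'$, such that
$$|u-u_j|\le\varepsilon|x|^N\quad\text{in }B_r(P_j)\setminus\{P_j\},\quad j=1,\dots,k.$$
\end{theorem}

Removable singularities are allowed here. By \cite{CGS} and \cite{HJ1}, every local
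solution satisfies \eqref{eq-germ} if $g$ is conformally flat near $\Lambda$ or if
$n\le29$. Thus each of the local solutions parametrized in \cite{HHW} is a limit of global
ones with the same expansion to any given order. A result in the same spirit for minimal
surfaces of finite total curvature is due to Alarc\'on and L\'opez \cite{AL}.

The next theorem shows that, already on the sphere, one can neither take $N=\infty$, nor
omit $\Lambda'$, nor bound the size of $\Lambda'$ independently of $N$.

\begin{theorem}\label{thm-sharp}
$\mathrm{(i)}$ Let $u_*$ be a positive solution of \eqref{eq-flat} near $0$, with a
nonremovable isolated singularity at $0$, and let $K\ge1$. Suppose that for every $N$
there is a positive solution $u_N$ in $\R^n$ minus at most $K$ points with
$u_N-u_*=O(|x|^N)$ as $x\to0$. Then $u_*$ coincides near $0$ with a positive solution in
$\R^n$ minus at most $K$ points.

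$\mathrm{(ii)}$ For every Fowler solution $\psi$, there is a local solution $u_*$
satisfying \eqref{eq-leading} which does not coincide near $0$ with any positive solution
in $\R^n$ minus a finite set.
\end{theorem}

To prove Theorem \ref{thm-ML}, we first extend the $u_j$ to a global supersolution $U$, so
that $f=\Lg U-cU^p\ge0$. We then remove $f$, which need not be small, by a Runge type
theorem (Theorem \ref{thm-Runge}). The set $\{f>0\}$ is divided into cells of size $h$. In
each cell we insert a concentrated copy of the cylinder $\R\times\Sp^{n-1}$, whose two ends
become two nearby singular points. From a distance it looks like a point source, and we
match its strength to the integral of $f$ over the cell. The resulting error tends to zero
only weakly as $h\to0$, which suffices because the linear solution operator is compact.
Preserving the expansions at $\Lambda$ imposes finitely many linear conditions, and we meet
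them by varying the strengths. The cylinder is unobstructed, so no balancing condition, no
assumption on the Weyl tensor, and no positive mass theorem is involved. As a byproduct,
the $L^1$-closure of the solutions with finite singular sets is the set of all nonnegative
supersolutions (Corollary \ref{cor-closure}).

Several ingredients come from earlier work. Delaunay cylinders were used as summands in
connected sums by Mazzeo, Pollack, and Uhlenbeck \cite{MPU2}. The relation between the
spacing and the size of our necks is the critical one of Cioranescu and Murat \cite{CiM}.
Compensating for a cokernel by cut-off cokernel elements is familiar from gluing theory;
see, for instance, \cite{CS}. Our local step, Proposition \ref{prop-local}, follows the
scheme of \cite{HL}.

Section \ref{sec-linear} contains the linear theory. In Section \ref{sec-approx}, we pass
from approximate solutions to local solutions and then to global supersolutions.
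Theorems \ref{thm-main} and \ref{thm-ML} are proved in Section \ref{sec-global}, and
Theorem \ref{thm-sharp} in Section \ref{sec-number}.

\section{Linearized Equations}\label{sec-linear}

We solve linear equations first on the cylinder and then on the punctured manifold.

Let $\mathcal C=\R\times\Sp^{n-1}$ and $\Delta_{\mathcal C}=\partial_t^2+\Delta_\theta$.
In normal coordinates, put $x=e^{-t}\theta$. Then
\begin{equation}\label{eq-cyl}
\begin{gathered}
-|x|^{\gamma+2}\Lg(|x|^{-\gamma}v)=(\Delta_{\mathcal C}-\gamma^2)v+\mathcal Ev,\\
|\mathcal Ev|\le Ce^{-2t}(|v|+|\nabla v|+|\nabla^2v|),
\end{gathered}
\end{equation}
and $\mathcal E=0$ if $g$ is flat. For a Fowler solution $\psi$, set
$$L=\Delta_{\mathcal C}-\gamma^2+pc\psi^{p-1}.$$
Let $\{X_i\}_{i\ge0}$ be an orthonormal basis of spherical harmonics with eigenvalues
$0=\lambda_0<\lambda_1\le\cdots$, and define $L_i$ by $L(\eta(t)X_i)=(L_i\eta)X_i$. We use
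the following facts; see \cite{MPU1}, \cite{KMPS}, or \cite[Lemmas 2.1 and 2.2]{HL}. The
kernel of $L_0$ has a basis $\alpha_0^+$, $at\alpha_0^++\alpha_0^-$. For $i\ge1$, the
kernel of $L_i$ has a basis $e^{-\rho_it}\alpha_i^+$, $e^{\rho_it}\alpha_i^-$. Here $a$ is
a constant, the $\alpha_i^\pm$ are periodic, and $1\le\rho_i\to\infty$. The $\rho_i$ are
the indicial roots, and we put $\rho_0=0$.

For the rest of the paper, we fix
$$q=\frac{7n}{13}\in\Big(\frac n2,n\Big).$$
With $\Sigma_j=[j,j+1]\times\Sp^{n-1}$, we define spaces on the whole cylinder by the norms
$$\|w\|_{W^{l,n}_\mu}=\sup_{j\in\mathbb Z}e^{\mu j}\|w\|_{W^{l,n}(\Sigma_j)},\qquad
\|w\|_{\tW^{l,q}_\kappa}=\sup_{j\in\mathbb Z}e^{\kappa|j|}\|w\|_{W^{l,q}(\Sigma_j)}.$$

\begin{lemma}\label{lem-inverse}
If $\mu>0$ is not an indicial root, then $L:W^{2,n}_\mu\to W^{0,n}_\mu$ has a bounded right
inverse.
\end{lemma}

\begin{proof}
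We choose kernels with $L_iG_i(\cdot,s)=\delta_s$. If $\rho_i<\mu$, we take the one which
vanishes for $t>s$. It is bounded by $C_i(1+s-t)e^{\rho_i(s-t)}$ for $t\le s$. If
$\rho_i>\mu$, we take the one which decays in both directions. It is bounded by
$C_ie^{-\rho_i|t-s|}$. For all but finitely many $i$, the zero order coefficient of $L_i$
is at most $-(\mu+1)^2$, and the maximum principle gives $|G_i|\le e^{-(\mu+1)|t-s|}$.
Hence there are $C,\sigma>0$, independent of $i$, such that
$$|G_i(t,s)|\le Ce^{-\mu(t-s)-\sigma|t-s|}.$$
For $F=\sum F_i(t)X_i$, set $w=\sum X_i\int G_i(t,s)F_i(s)\,ds$. By Minkowski's inequality
and Parseval's identity,
$$\|w(t,\cdot)\|_{L^2}\le C\int_\R e^{-\mu(t-s)-\sigma|t-s|}\|F(s,\cdot)\|_{L^2}\,ds
\le Ce^{-\mu t}\|F\|_{W^{0,n}_\mu}.$$
Since $Lw=F$ in distributions, interior $W^{2,n}$ estimates finish the proof.
\end{proof}

The constant Fowler solution $\psi_0$ is given by $c\psi_0^{p-1}=\gamma^2$. Its linearized
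operator is
$$L^0=\Delta_{\mathcal C}+n-2.$$
We write $\overline\varphi(t)$ for the average of $\varphi(t,\cdot)$ over $\Sp^{n-1}$, and
$\Pi\varphi=\varphi-\overline\varphi$.

\begin{lemma}\label{lem-L0}
$\mathrm{(i)}$ For $|\kappa|<1$, the map $L^0:\Pi\tW^{2,q}_\kappa\to\Pi\tW^{0,q}_\kappa$ is
an isomorphism.

$\mathrm{(ii)}$ For $-1<\kappa<0$, $L^0$ is an isomorphism from
$\{\varphi\in\tW^{2,q}_\kappa:\overline\varphi(0)=\overline\varphi'(0)=0\}$ onto
$\tW^{0,q}_\kappa$.
\end{lemma}

\begin{proof}
Here $\rho_i=(\lambda_i-n+2)^{1/2}\ge1$ for $i\ge1$, so injectivity in (i) follows by
separation of variables. Consider the kernel
$$G=-\sum_{i\ge1}\frac{e^{-\rho_i|t-s|}}{2\rho_i}X_i(\theta)X_i(\theta').$$
It is $O(e^{-|t-s|})$ for $|t-s|\ge1$. It differs from a fundamental solution of $L^0$ by
a multiple of $\sin(\sqrt{n-2}\,|t-s|)$, so it is $O(\dist^{2-n})$ for $|t-s|\le1$. By
Young's inequality, $G$ acts boundedly on $\tW^{0,q}_\kappa$. Interior $W^{2,q}$ estimates
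now give (i). For (ii), we solve in addition for the average by
$$\overline\varphi(t)=\frac1{\sqrt{n-2}}\int_0^t\sin\big(\sqrt{n-2}\,(t-s)\big)
\overline F(s)\,ds.$$
This function and its derivative are bounded by
$Ce^{-\kappa|t|}\|F\|_{\tW^{0,q}_\kappa}$, and the equation bounds its second derivative.
\end{proof}

The next lemma is a classical Carleman inequality; compare \cite{Pan}, where inverse square
potentials are treated. We include the short proof.

\begin{lemma}\label{lem-Carleman}
Suppose that $|\tau|-\gamma-\frac12$ is a nonnegative integer. Then, for
$\varphi\in C_c^\infty(\R^n\setminus\{0\})$,
\begin{align*}
\big\||x|^{\tau-1}\varphi\big\|_{L^2}&\le\frac2{|\tau|}
\big\||x|^{\tau+1}\Delta\varphi\big\|_{L^2},\\
\sum_{l=0}^2\big\||x|^{\tau-1+l}\nabla^l\varphi\big\|_{L^2}&\le
C_\tau\big\||x|^{\tau+1}\Delta\varphi\big\|_{L^2}.
\end{align*}
\end{lemma}

\begin{proof}
Put $v=|x|^{\tau+\gamma}\varphi$. The two norms in the first inequality are the
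$L^2(\mathcal C)$-norms of $v$ and of $((\partial_t+\tau)^2+\Delta_\theta-\gamma^2)v$. On
spherical harmonics of degree $m$, and after the Fourier transform in $t$, this operator is
multiplication by
$$(\tau+i\xi-\gamma-m)(\tau+i\xi+\gamma+m).$$
One factor has modulus at least $1/2$ and the other at least $|\tau|$. The product also has
modulus at least $C_\tau^{-1}(1+\xi^2+m^2)$. Both inequalities follow.
\end{proof}

Let $\Lambda\subset M$ be finite, possibly empty. Fix a smooth function $0<d\le1$ on
$M\setminus\Lambda$ which equals $\dist(\cdot,\Lambda)$ near $\Lambda$. For a positive
integer $N$, put $\tau=N+\gamma+\frac12$ and
$$\mathcal X=\{w\in C(M\setminus\Lambda):\ d^{-N}w\in L^\infty\},\qquad
\mathcal Y=\{F:\ d^{-\tau}F\in L^n(M)\},$$
with the natural norms. The main result of this section solves the linearized equation with
decay of high order at $\Lambda$, up to a finite dimensional error supported in any given
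open set.

\begin{theorem}\label{thm-linear}
Let $V\in C^\infty(M\setminus\Lambda)$ satisfy $|V|\le C_0d^{-2}$, let
$\Omega\subset M\setminus\Lambda$ be open and nonempty, and let $N\ge4C_0$. Then there are
a finite dimensional space $E\subset C_c^\infty(\Omega)$ and a compact linear map
$(S,T):\mathcal Y\to\mathcal X\times E$ such that
$SF\in W^{2,n}_{\rm loc}(M\setminus\Lambda)$ and
$$(\Lg-V)SF=F+TF\quad\text{in }M\setminus\Lambda.$$
\end{theorem}

\begin{proof}
Put $H=\Lg-V$. Let $\mathcal W$ be the completion of $C_c^\infty(M\setminus\Lambda)$ in the
norm $\sum_{l\le2}\|d^{\tau-1+l}\nabla^l\varphi\|_{L^2}$, and let $\mathcal Z$ be the
Hilbert space with norm $\|d^{\tau+1}\cdot\|_{L^2}$. Then $H:\mathcal W\to\mathcal Z$ is
bounded.

Suppose that $\varphi$ is supported in a punctured ball of small radius $r$ about a point
of $\Lambda$. By Lemma \ref{lem-Carleman} and \eqref{eq-cyl}, we have, in Euclidean
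$L^2$-norms,
$$\big\||x|^{\tau+1}V\varphi\big\|\le\tfrac12\big\||x|^{\tau+1}\Delta\varphi\big\|,\qquad
\big\||x|^{\tau+1}(\Lg+\Delta)\varphi\big\|\le Cr^2\|\varphi\|_{\mathcal W}.$$
For $r$ small, the second inequality of Lemma \ref{lem-Carleman} gives
$\|\varphi\|_{\mathcal W}\le C\|H\varphi\|_{\mathcal Z}$. A cutoff and interior estimates
then yield a compact set $M_0\subset M\setminus\Lambda$ such that
$$\|\varphi\|_{\mathcal W}\le C\|H\varphi\|_{\mathcal Z}+C\|\varphi\|_{L^2(M_0)}
\quad\text{for all }\varphi\in\mathcal W.$$
By Rellich's theorem, the kernel $\mathcal K$ of $H$ in $\mathcal W$ is finite dimensional,
and
\begin{equation}\label{eq-closed}
\dist_{\mathcal W}(\varphi,\mathcal K)\le C\|H\varphi\|_{\mathcal Z}.
\end{equation}

Fix a nonzero $\zeta\in C_c^\infty(\Omega)$ with $\zeta\ge0$, and put $E=\zeta\mathcal K$.
Since $M\setminus\Lambda$ is connected, unique continuation \cite{Aronszajn} shows that
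$\int\zeta\varphi_1\varphi_2$ is an inner product on $\mathcal K$. Moreover,
$|\int F\varphi|\le C\|F\|_{\mathcal Y}\|\varphi\|_{\mathcal W}$. Hence there is a unique
bounded linear map $T:\mathcal Y\to E$ with $\int(F+TF)\varphi=0$ for all
$\varphi\in\mathcal K$.

By \eqref{eq-closed}, the map $H\varphi\mapsto\int(F+TF)\varphi$ is a well-defined bounded
functional on the closed subspace $H\mathcal W$ of $\mathcal Z$. Extend it by zero on the
orthogonal complement. The Riesz theorem gives a function $w=SF$, linear in $F$, such that
$$\int wH\varphi=\int(F+TF)\varphi\quad\text{for }\varphi\in\mathcal W,\qquad
\|d^{-\tau-1}w\|_{L^2}\le C\|F\|_{\mathcal Y}.$$
Thus $Hw=F+TF$, and $S$ is bounded into $W^{2,n}_{\rm loc}(M\setminus\Lambda)$. Near
$\Lambda$, the interior estimate on the ball $B$ of center $x$ and radius $r=d(x)/2$ gives
$$|w(x)|\le Cr^{-n/2}\|w\|_{L^2(B)}+Cr\|F\|_{L^n(B)}\le Cr^{N+\frac12}\|F\|_{\mathcal Y}.$$
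The extra factor $r^{1/2}$ and the Arzel\`a--Ascoli theorem show that
$S:\mathcal Y\to\mathcal X$ is compact.
\end{proof}

\section{Approximate Solutions and Supersolutions}\label{sec-approx}

We first correct an approximate solution near a single point.

\begin{prop}\label{prop-local}
Let $\psi$, $\mu$, and $\widehat u$ be as in Theorem \ref{thm-main}, at one point of $M$.
Then \eqref{eq-Yamabe} has a smooth positive solution $u$ in a punctured neighborhood of
this point with $|x|^\gamma|u-\widehat u|\le C|x|^\mu$.
\end{prop}

\begin{proof}
Put $\widehat v=|x|^\gamma\widehat u$, $F=|x|^{\gamma+2}\Mg(\widehat u)$, and
$$Q(w)=\mathcal Ew+c(\widehat v+w)^p-c\widehat v^p-pc\psi^{p-1}w.$$
Let $L^{-1}$ be the right inverse in Lemma \ref{lem-inverse}. By \eqref{eq-cyl},
$u=\widehat u+|x|^{-\gamma}w$ solves \eqref{eq-Yamabe} for $t>t_0$ if
\begin{equation}\label{eq-local-fixed}
w=-L^{-1}\big[1_{\{t>t_0\}}(F+Q(w))\big].
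\end{equation}
By \eqref{eq-approx}, there is a $B>0$ with
$\|L^{-1}[1_{\{t>t_0\}}F]\|_{W^{2,n}_\mu}\le B/2$ for all large $t_0$. On the ball
$\|w\|_{W^{2,n}_\mu}\le B$, we have $|w|\le CBe^{-\mu t_0}$ for $t\ge t_0$. Hence the map
$w\mapsto1_{\{t>t_0\}}Q(w)\in W^{0,n}_\mu$, which vanishes at $w=0$, has Lipschitz constant
at most
$$C\Big(e^{-2t_0}+\sup_{t\ge t_0}|\widehat v-\psi|+Be^{-\mu t_0}\Big)$$
on this ball. For large $t_0$, the contraction mapping principle solves
\eqref{eq-local-fixed}. The resulting $u$ is positive, and it is smooth by elliptic
regularity.
\end{proof}

\begin{remark}\label{rem-root}
The conclusion fails for $\mu=\rho_i$, $i\ge1$. In the flat case,
$\widehat v=\psi+te^{-\rho_it}\alpha_i^+X_i$ gives an approximate solution of order
$\rho_i$. Suppose that $v=\widehat v+O(e^{-\rho_it})$ gives an exact solution. Then
$y(t)=\int(v-\psi)X_i\,d\theta$ tends to zero and satisfies $L_iy=O(t^2e^{-2\rho_it})$.
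Variation of constants gives $y=O(e^{-\rho_it})$. This contradicts
$y=te^{-\rho_it}\alpha_i^++O(e^{-\rho_it})$.
\end{remark}

Next, we extend local solutions to a global supersolution. The idea is to build a
supersolution which lies below $u_j$ on one sphere and above $u_j$ on a smaller one, and to
take a smoothed minimum in between.

\begin{prop}\label{prop-super}
Under the assumptions of Theorem \ref{thm-ML}, there is a positive
$U\in C^\infty(M\setminus\Lambda)$, equal to $u_j$ near each $P_j$, such that
$\Lg U-cU^p$ is nonnegative, not identically zero, and compactly supported in
$\mathcal O\setminus\Lambda$.
\end{prop}

\begin{proof}
Choose $r_0$ so small that the closed normal balls $\overline B_{2r_0}(P_j)$ are disjoint,
lie in $\mathcal O$, and, apart from their centers, lie in the domains of the $u_j$. By
\eqref{eq-germ}, there are $a\in(0,1)$ and $\iota\in(0,\frac12)$ such that
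$(1+\iota)\limsup|x|^\gamma u_j<a$ for all $j$.

{\it Step 1. A small supersolution.} Let $0\le\zeta\le1$ be smooth, equal to $1$ on the
balls $B_{r_0}(P_j)$, and supported in the balls $B_{2r_0}(P_j)$. Since the Yamabe
invariant is positive, $\Lg$ has a positive Green function bounded by $C\dist^{2-n}$. As
$2<\gamma+2<n$, we have $\Lg^{-1}(d^{-\gamma-2})\le C_1d^{-\gamma}$. Note that
$p\gamma=\gamma+2$. For small $\kappa>0$, the sequence
$$W_0=0,\qquad W_{m+1}=\Lg^{-1}\big(cW_m^p+\kappa\zeta d^{-\gamma-2}\big)$$
is therefore increasing and bounded by $2C_1\kappa d^{-\gamma}$. Its limit $W$ is smooth
and positive on $M\setminus\Lambda$, and
$$\Lg W-cW^p=\kappa\zeta d^{-\gamma-2}.$$
We fix $\kappa$ so small that $c(1-a)^{1-p}W^p\le\frac12\kappa d^{-\gamma-2}$ everywhere
and $W<u_j/2$ on $\partial B_{r_0}(P_j)$.

{\it Step 2. Adding a bubble.} Let $\zeta_1\in C_c^\infty(B_{r_0})$ be nonnegative and equal
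to $1$ near $0$. In each $B_{r_0}(P_j)$, set
$$Z_\lambda=\zeta_1(x)\Big(\frac{2\lambda}{\lambda^2+|x|^2}\Big)^\gamma,$$
and let $Z_\lambda=0$ elsewhere. Without the cutoff, this function solves \eqref{eq-flat}.
By \eqref{eq-cyl},
$$|x|^{\gamma+2}|\Mg(Z_\lambda)|\le C|x|^2\min\{1,(\lambda/|x|)^\gamma\},$$
which tends to zero uniformly as $\lambda\to0$. Put $U_1=W+aZ_\lambda$. By convexity,
$U_1^p\le(1-a)^{1-p}W^p+aZ_\lambda^p$. Hence, for small $\lambda$,
$$\Lg U_1-cU_1^p\ge\tfrac12\kappa d^{-\gamma-2}-a\Mg(Z_\lambda)>0
\quad\text{in }B_{r_0}(P_j)\setminus\{P_j\}.$$
On $|x|=\lambda$ we have $|x|^\gamma Z_\lambda=1$. So we can fix $\lambda$ such that also
$U_1>(1+\iota)u_j$ there. Near $|x|=r_0$, we have $U_1=W<(1-\iota)u_j$.

{\it Step 3. A smoothed minimum.} Let $\phi$ be smooth and concave, with $\phi(s)=s$ for
$s\le1-\iota$ and $\phi(s)=1$ for $s\ge1+\iota$. Then $\phi'\ge0$, $\phi-s\phi'\ge0$, and
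$\phi\le\min\{s,1\}$ for $s>0$. Define $U=u_j$ for $|x|\le\lambda$, $U=W$ outside the balls
$B_{r_0}(P_j)$, and
$$U=u_j\phi(s),\quad s=U_1/u_j,\qquad\text{for }\lambda\le|x|\le r_0.$$
By Step 2, $U$ is smooth. In the annulus, $U\le\min\{u_j,U_1\}$, and therefore
\begin{align*}
\Lg U&=(\phi-s\phi')\Lg u_j+\phi'\Lg U_1-u_j\phi''|\nabla s|^2\\
&\ge cU^{p-1}\big[(\phi-s\phi')u_j+\phi'U_1\big]=cU^p.
\end{align*}
The remaining assertions follow from the equation for $W$.
\end{proof}

\section{Global Solutions}\label{sec-global}

In this section, we turn supersolutions into singular solutions. We begin by perturbing the
constant solution on $\mathcal C$. For a linear differential operator $\mathcal A$ of order
at most two on $\mathcal C$, set
$$\|\mathcal A\|_*=\sup_je^{|j|}\|\mathcal A\|_{W^{2,q}(\Sigma_j)\to L^q(\Sigma_j)}.$$
A perturbation changes the periods at the two ends, so we cannot expect a decaying
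correction. As in the construction of center manifolds \cite{VvG}, we truncate the
nonlinearity and allow slow growth. We then show that the solution stays small.

\begin{lemma}\label{lem-cylinder}
There are $\varepsilon_0,C>0$, depending only on $n$, with the following property. If
$\|\mathcal A\|_*\le\varepsilon$ and $|\beta|\le\varepsilon e^{-|t|/2}$ for some
$\varepsilon\le\varepsilon_0$, then
\begin{equation}\label{eq-block}
(-\Delta_{\mathcal C}+\gamma^2+\mathcal A)(1+\varphi)=\gamma^2(1+\varphi+\beta)^p
\quad\text{on }\mathcal C
\end{equation}
has a solution with $\|\varphi\|_{\tW^{2,q}_0}\le C\varepsilon$. As an element of
$\tW^{2,q}_{-1/4}$, it depends continuously on $(\mathcal A,\beta)$ with respect to the
norms $\|\cdot\|_*$ and $\|\cdot\|_{L^\infty}$.
\end{lemma}

\begin{proof}
Let $G(s)=\gamma^2[(1+s)^p-1-ps]$ for $|s|\le s_0$, and extend $G$ continuously by
constants. Its Lipschitz constant $\vartheta$ tends to zero with $s_0$. We fix $s_0$ small
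in terms of $n$, with $\vartheta\le1/2$. Since $\gamma^2(p-1)=n-2$, the equation
\eqref{eq-block} is equivalent, where $|\varphi+\beta|\le s_0$, to
\begin{equation}\label{eq-trunc}
L^0\varphi=\mathcal A(1+\varphi)-p\gamma^2\beta-G(\varphi+\beta).
\end{equation}
The right-hand side maps $\tW^{2,q}_{-1/4}$ to $\tW^{0,q}_{-1/4}$ with Lipschitz constant
at most $\varepsilon+\vartheta$, and has norm at most $C\varepsilon$ at $\varphi=0$. By
Lemma \ref{lem-L0}(ii) and the contraction mapping principle, \eqref{eq-trunc} has a unique
solution in $\tW^{2,q}_{-1/4}$ with $\overline\varphi(0)=\overline\varphi'(0)=0$. It has
norm at most $C\varepsilon$ and depends continuously on $(\mathcal A,\beta)$.

Write \eqref{eq-trunc} as $L^0\varphi+G(\varphi)=F$, where
$$F=\mathcal A(1+\varphi)-p\gamma^2\beta+G(\varphi)-G(\varphi+\beta),\qquad
\|F\|_{\tW^{0,q}_{1/2}}\le C\varepsilon.$$
Put $\xi=\overline\varphi$ and $\omega=\Pi\varphi$. Then $G(\varphi)=G(\xi)+a\omega$ for a
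function $a$ with $|a|\le\vartheta$, so that
$$L^0\omega+\Pi(a\omega)=\Pi F.$$
By Lemma \ref{lem-L0}(i) and the smallness of $\vartheta$, the operator on the left is
invertible both for $\kappa=-1/4$ and for $\kappa=1/2$. The second space is contained in
the first. Hence $\|\omega\|_{\tW^{2,q}_{1/2}}\le C\varepsilon$. Taking averages, we get
$$\xi''+(n-2)\xi+G(\xi)=F_0:=\overline{F-a\omega},\qquad\int_\R|F_0|\,dt\le C\varepsilon.$$
The energy $\mathcal H=(\xi')^2+(n-2)\xi^2+2\int_0^\xi G$ satisfies
$$\mathcal H\ge(\xi')^2+\tfrac12\xi^2,\qquad\mathcal H(0)=0,\qquad
|\mathcal H'|\le2|F_0|\sqrt{\mathcal H}.$$
Thus $|\xi|+|\xi'|\le C\varepsilon$ on $\R$. With the equation for $\xi''$, this gives
$\|\varphi\|_{\tW^{2,q}_0}\le C\varepsilon$. Since $q>n/2$, we have
$|\varphi+\beta|\le s_0$ if $\varepsilon_0$ is small.
\end{proof}

We now transplant the cylinder into a small ball of $M$. Given a point of $M$, we use Fermi
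coordinates $x=(x_1,x')$ centered there, along any geodesic through the point. On the axis
$x'=0$ we have $g_{ij}=\delta_{ij}$ and $\partial g_{ij}=0$. Consequently, in a ball of
uniform size and with a uniform constant,
\begin{equation}\label{eq-Fermi}
|(\Lg+\Delta)z|\le C\big(|x'|^2|\partial^2z|+|x'||\partial z|+|z|\big).
\end{equation}
Let $\e=(1,0,\dots,0)$ and
$$z_\delta(x)=\psi_0\Big(\frac{2\delta}{|x-\delta\e|\,|x+\delta\e|}\Big)^\gamma.$$
Fix a smooth $0\le\chi\le1$, equal to $1$ on $B_1$ and supported in $B_2$, and write
$\chi_r(x)=\chi(x/r)$. For small $h>0$, put $\ell=|\ln h|$. Given $C_*\ge1$, we consider
$\delta$ with
\begin{equation}\label{eq-delta}
C_*^{-1}h^{n+1}\le\delta^\gamma\le C_*h^n,
\end{equation}
and set $\eta=\chi_{\sqrt\delta/\ell}$. Note that $\delta\ge C^{-1}h^8$ and that
$\delta\ll\sqrt\delta/\ell\ll h^{1+1/n}$ as $h\to0$.

\begin{lemma}\label{lem-insert}
Let $h$ be small, let $\delta$ satisfy \eqref{eq-delta}, and let $b\in C(\overline B_h)$
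satisfy $0\le b\le C_*$. Then there is a positive $W^{2,q}_{\rm loc}$ solution $z$ of
\begin{equation}\label{eq-inner}
\Lg z=c(z+\eta b)^p\quad\text{in }B_{2h}\setminus\{\pm\delta\e\}
\end{equation}
such that
\begin{equation}\label{eq-inner-est}
\sup|z/z_\delta-1|+\|\nabla(z/z_\delta)\|_{L^n(B_{2h}\setminus B_h)}\le C/\ell.
\end{equation}
The constant $C$ and the smallness of $h$ depend only on $(M,g)$ and $C_*$. For fixed $h$,
the function $z$ depends continuously on $(\delta,b)$, both in
$W^{1,n}(B_{2h}\setminus B_h)$ and pointwise off the axis.
\end{lemma}

\begin{proof}
Put $y=x/\delta$ and
$$\sigma=\tfrac12|y-\e|\,|y+\e|,\qquad m=\min\{|y-\e|,|y+\e|\}.$$
An inversion centered at $-\e$ shows that $\sigma^{-2}|dy|^2$, on
$(\R^n\cup\{\infty\})\setminus\{\pm\e\}$, is isometric to $\mathcal C$, with
$t=\ln(|y+\e|/|y-\e|)$. We identify the two. Then
$z_\delta=\psi_0(\delta\sigma)^{-\gamma}$. By conformal covariance,
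$z=z_\delta(1+\varphi)$ solves \eqref{eq-inner} if $\varphi$ solves \eqref{eq-block} with
$$\mathcal Av=\chi_{2h}\,(\delta\sigma)^{\gamma+2}(\Lg+\Delta_x)
\big((\delta\sigma)^{-\gamma}v\big),\qquad\beta=\eta b/z_\delta.$$

We have $|x'|\le\delta m$ and $|\partial_y^l\sigma|\le C\sigma m^{-l}$ for $l=1,2$. In terms
of the covariant derivatives on $\mathcal C$,
$$|\partial_yv|=\sigma^{-1}|\nabla v|,\qquad
|\partial_y^2v|\le C\sigma^{-2}|\nabla^2v|+C(m\sigma)^{-1}|\nabla v|.$$
Hence \eqref{eq-Fermi} gives
\begin{equation}\label{eq-A}
|\mathcal Av|\le C\delta^2\big(m^2|\nabla^2v|+m\sigma|\nabla v|+\sigma^2|v|\big)
1_{\{|y|\le4h/\delta\}}.
\end{equation}

On $\{|y|\le3\}$, we have $m+\sigma\le Ce^{-|t|}$. There the coefficients in \eqref{eq-A}
are $O(\delta^2e^{-2|t|})$, and $\beta\le C\delta^\gamma e^{-\gamma|t|}$ with
$\gamma\ge1/2$.

The set $\{|y|\ge3\}$ lies in $\Sigma_{-1}\cup\Sigma_0$. There $m$ is comparable to $|y|$,
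$\sigma$ is comparable to $|y|^2$, and the volume element of $\mathcal C$ is
$\sigma^{-n}dy$. Taking norms in $\mathcal C$ over $\{3\le|y|\le4h/\delta\}$, we obtain
$$\|\delta^2m^2\|_{L^\infty}+\|\delta^2m\sigma\|_{L^n}\le Ch^2,\qquad
\|\delta^2\sigma^2\|_{L^q}\le Ch^2(h/\delta)^{2-n/q}\le Ch.$$
The last step uses $2-n/q=1/7$ and $\delta\ge C^{-1}h^8$. In this region we also have
$\delta\sigma\le C\ell^{-2}$ on the support of $\eta$, so that $\beta\le C\ell^{2-n}$.

Now $W^{2,q}(\Sigma_j)$ embeds in $L^\infty$ and in $W^{1,q^*}$, where $1/q^*=1/q-1/n$.
Therefore $\|\mathcal A\|_*\le Ch$, and Lemma \ref{lem-cylinder} applies with
$\varepsilon=C/\ell$. The estimate \eqref{eq-inner-est} follows, because $q^*>n$ and the
$L^n$-norm of the gradient is conformally invariant.

Finally, fix $h$. The coefficients of $\mathcal A$ are continuous in $(\delta,y)$, vanish
near $y=\infty$, and are $O(e^{-2|t|})$. So $\mathcal A$ is continuous in $\delta$ for the
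norm $\|\cdot\|_*$. Likewise, $\beta\in L^\infty$ is continuous in $(\delta,b)$. The last
assertion follows from Lemma \ref{lem-cylinder} and the continuity of dilations in
$W^{1,n}$.
\end{proof}

We can now prove the approximation theorem. The set $\Lambda$ may be empty.

\begin{theorem}\label{thm-Runge}
Let $\Lambda\subset M$ be finite, and let $U\in C^\infty(M\setminus\Lambda)$ satisfy
$0<U\le Cd^{-\gamma}$. Suppose that $f=\Lg U-cU^p$ is nonnegative, vanishes near $\Lambda$,
and is not identically zero. Let $N\ge1$. Then, for all small $h>0$, there are a nonempty
finite set $\Lambda_h'\subset\{f>0\}$ and a smooth positive solution $u_h$ of
\eqref{eq-Yamabe} in $M\setminus(\Lambda\cup\Lambda_h')$, with the Fowler rate on
$\Lambda_h'$, such that, as $h\to0$,
$$\sup_{\{f=0\}}d^{-N}|u_h-U|\to0,\qquad\|u_h-U\|_{L^s(M)}\to0\quad\text{for }1\le s<p.$$
\end{theorem}

\begin{proof}
We divide the argument into four steps. All constants are independent of $h$.

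{\it Step 1. The unknowns.} Apply Theorem \ref{thm-linear} with $V=pcU^{p-1}$ and
$\Omega=\{f>0\}$. We may increase $N$ so that the theorem applies and $2N-2\ge\tau$. Give
$E$ the sup norm, and set
$$\mathcal B=\{(w,\nu)\in\mathcal X\times E:\
\|(w,\nu)\|:=\|w\|_{\mathcal X}+\|\nu\|_E\le\varepsilon_1\}.$$
Since $\Lg U\ge0$ and points have zero capacity, the maximum principle in small punctured
balls gives $\inf U>0$. Hence, if $\varepsilon_1$ is small, we have $|w|\le U/2$ and
$|\nu|\le f/2$ on $\mathcal B$. The remainder
$$R(w)=c\big[(U+w)^p-U^p-pU^{p-1}w\big]$$
satisfies
$$|R(w_1)-R(w_2)|\le CU^{p-2}(|w_1|+|w_2|)|w_1-w_2|,\qquad U^{p-2}\le Cd^{-2}.$$
As $2N-2\ge\tau$, the map $R$ is continuous into $\mathcal Y$, and
$\|R(w)\|_{\mathcal Y}\le C\|w\|_{\mathcal X}^2$. We fix $\varepsilon_1$ so small that
\begin{equation}\label{eq-R}
\|(S,T)R(w)\|\le\tfrac12\|w\|_{\mathcal X}\quad\text{on }\mathcal B.
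\end{equation}

{\it Step 2. The ansatz.} Take a maximal set of points of $M$ with mutual distances at
least $10h$, and partition $M$ into the corresponding Voronoi cells. There are at most
$Ch^{-n}$ cells. Each contains the ball of radius $5h$ about its center and has diameter at
most $20h$. Let $D_i$ be those cells on which $f\ge h$. For small $h$ there is at least one.
On the other cells, $f\le Ch$. We fix Fermi coordinates at the center of each $D_i$.

For $(w,\nu)\in\mathcal B$, define $a_i$ and $\delta_i$ by
\begin{equation}\label{eq-mass}
a_i=\int_{D_i}(f+\nu)\,dv_g=2^\gamma\psi_0(n-2)|\Sp^{n-1}|\,\delta_i^\gamma.
\end{equation}
Then $\delta_i$ and $b=U+w$ satisfy the assumptions of Lemma \ref{lem-insert} in $D_i$, with
a fixed $C_*$. Let $\eta_i$ and $z_i$ be the corresponding functions, and set
$$u=U+w+\sum_i\chi_hz_i.$$
The $i$-th summand is written in the coordinates of $D_i$ and is supported in $D_i$. Put
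\begin{align*}
J_i&=2\langle\nabla\chi_h,\nabla z_i\rangle_g+z_i\Delta_g\chi_h,\\
I_i&=c\big[(b+\chi_hz_i)^p-b^p-\chi_h(z_i+\eta_ib)^p\big],\\
\Theta_h(w,\nu)&=\sum_i(I_i+J_i)-f-\nu.
\end{align*}
Let $\Lambda_h'$ consist of the points $\pm\delta_i\e\in D_i$. By \eqref{eq-inner}, we have
$\Lg(\chi_hz_i)=c\chi_h(z_i+\eta_ib)^p-J_i$. Hence, off $\Lambda\cup\Lambda'_h$,
$$\Lg u-cu^p=(\Lg-V)w-R(w)-\Theta_h(w,\nu)-\nu.$$
So $u$ solves \eqref{eq-Yamabe} if
\begin{equation}\label{eq-fixed}
(w,\nu)=(S,T)\big[R(w)+\Theta_h(w,\nu)\big].
\end{equation}

{\it Step 3. The error.} We prove that $\Theta_h(\mathcal B)$ is bounded in $\mathcal Y$ and
that
\begin{equation}\label{eq-error}
\epsilon(h):=\sup_{\mathcal B}\|(S,T)\Theta_h(w,\nu)\|\to0\quad\text{as }h\to0.
\end{equation}

First consider $I_i$. For $|x|\le\sqrt{\delta_i}/\ell$, both cutoffs equal $1$, and
$I_i=-cb^p$. For $|x|\ge\sqrt{\delta_i}/\ell$, we have
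$z_i\le C\delta_i^\gamma|x|^{2-n}\le C\ell^{n-2}$. Thus $|I_i|\le C\ell^{n+2}$ everywhere.
For $|x|\ge h^{1+1/n}$, we have $\eta_i=0$ and $z_i\le Ch^n|x|^{2-n}\le Ch$, so that
$|I_i|\le Ch$. The balls of radius $h^{1+1/n}$ have total volume at most $Ch$. Therefore
\begin{equation}\label{eq-I}
\Big\|\sum_iI_i\Big\|_{L^n(M)}\le C\ell^{n+2}h^{1/n}.
\end{equation}

Next consider $J_i$, which is supported in $\{h\le|x|\le2h\}$. With Euclidean operators, set
$$\Gamma=\frac{|x|^{2-n}}{(n-2)|\Sp^{n-1}|},\qquad
J_i^0=a_i\big(2\nabla\chi_h\cdot\nabla\Gamma+\Gamma\Delta\chi_h\big).$$
Then $|J_i^0|\le C$. Since $\Gamma$ is the fundamental solution of $-\Delta$ and
$\chi_h\Gamma$ has compact support, $\int J_i^0dx=a_i$. On the annulus, \eqref{eq-mass}
gives
$$|z_{\delta_i}-a_i\Gamma|+h|\nabla(z_{\delta_i}-a_i\Gamma)|\le Ch^3,\qquad
a_i\Gamma\le Ch^2.$$
With \eqref{eq-inner-est}, we get $|J_i-J_i^0|\le C/\ell+Ch|\nabla(z_i/z_{\delta_i})|$, and
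then $\|J_i-J_i^0\|_{L^n}\le Ch/\ell$. There are at most $Ch^{-n}$ such terms, with disjoint
supports. Hence
\begin{equation}\label{eq-J}
\Big\|\sum_i(J_i-J_i^0)\Big\|_{L^n(M)}\le C/\ell.
\end{equation}

The remaining part $\Theta^0=\sum J_i^0-f-\nu$ is uniformly bounded. Its integral over every
cell is $O(h^{n+1})$. For the cells $D_i$ this follows from \eqref{eq-mass}, and for the
others from $f\le Ch$. Consequently,
$$\Big|\int_M\Theta^0\phi\,dv_g\Big|\le Ch\|\phi\|_{C^1(M)}\quad\text{for }\phi\in C^1(M).$$
All these functions are supported in the fixed compact set
$\operatorname{supp}f\subset M\setminus\Lambda$. Together with \eqref{eq-I} and
\eqref{eq-J}, this shows that $\Theta_h(\mathcal B)$ is bounded in $\mathcal Y$. It also
shows that $\Theta_h(w_h,\nu_h)\to0$ weakly in $\mathcal Y$ along every sequence $h\to0$,
for every choice of $(w_h,\nu_h)\in\mathcal B$. Since $(S,T)$ is compact and independent of
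$h$, we obtain \eqref{eq-error}.

{\it Step 4. The fixed point.} Fix $h$ with $\epsilon(h)\le\varepsilon_1/2$. By
\eqref{eq-R}, the right-hand side of \eqref{eq-fixed} maps $\mathcal B$ into a precompact
subset of $\mathcal B$. This map is continuous. Indeed, $(\delta_i,b)$ depends continuously
on $(w,\nu)$. By Lemma \ref{lem-insert}, so does $J_i\in L^n$, and by dominated convergence
so does $I_i\in L^n$. Schauder's theorem gives a solution of \eqref{eq-fixed}, and
\eqref{eq-R} implies $\|w\|_{\mathcal X}\le2\epsilon(h)$.

The corresponding function $u_h=u$ satisfies $u_h\ge U/2$. It is a $W^{2,q}_{\rm loc}$
solution of \eqref{eq-Yamabe} off $\Lambda\cup\Lambda_h'$, hence continuous and then smooth
there. By \eqref{eq-inner-est}, it has the Fowler rate on $\Lambda_h'$. On $\{f=0\}$ we have
$u_h-U=w$, which gives the first limit. For the second, we may assume $n/(n-2)<s<p$. Then
$\int_{\R^n}z_\delta^s\,dx=C\delta^{n-\gamma s}$. Since $n-\gamma=\gamma p$ and
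$\sum\delta_i^\gamma\le C$,
$$\Big\|\sum_i\chi_hz_i\Big\|_{L^s}^s\le C\max_i\delta_i^{\gamma(p-s)}\to0.$$
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ML}]
Let $U$ be given by Proposition \ref{prop-super}. Choose $r$ such that $U=u_j$ and $d=|x|$
in $B_r(P_j)\setminus\{P_j\}$. Apply Theorem \ref{thm-Runge} and take $h$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Proposition \ref{prop-local} gives local solutions $u_j$ with
$|x|^\gamma|u_j-\widehat u_j|\le C|x|^{\mu_j}$. They satisfy \eqref{eq-germ}, since
$\max\psi_j<1$. Apply Theorem \ref{thm-ML} with $N\ge\max\mu_j$. The resulting solution has
the Fowler rate at every point of $\Lambda\cup\Lambda'$, so its metric is complete.
\end{proof}

We close this section by describing all limits of solutions with finite singular sets.

\begin{cor}\label{cor-closure}
Let $(M,g)$ have positive Yamabe invariant, and let $U\in L^1(M)$. The following are
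equivalent.

$\mathrm{(i)}$ $U$ is an $L^1$-limit of positive solutions of \eqref{eq-Yamabe}, each of
which defines a complete metric on the complement of a finite set.

$\mathrm{(ii)}$ $U\ge0$, $U\in L^p(M)$, and $\Lg U\ge cU^p$ in distributions.
\end{cor}

\begin{proof}
Both statements are conformally invariant, so we may assume $R_g>0$. A positive solution
off a finite set lies in $L^p$ and solves the equation in distributions across that set.
This is \cite[Lemma 1]{KMPS}, whose cutoff argument applies to any metric. Fatou's lemma
then shows that (i) implies (ii).

Assume (ii), and put $U_s=e^{-s\Lg}U$ for $0<s<1$. The heat kernel of $\Lg$ is positive and
has mass at most one. By H\"older's inequality,
$$\Lg U_s\ge ce^{-s\Lg}(U^p)\ge cU_s^p.$$
A small constant $\kappa>0$ satisfies $\Lg\kappa>c\kappa^p$. By convexity,
$(1-s)U_s+s\kappa$ is a smooth positive strict supersolution. It tends to $U$ in $L^1$ as
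$s\to0$. Theorem \ref{thm-Runge}, with $\Lambda=\emptyset$, now gives (i).
\end{proof}

\section{The Number of Singular Points}\label{sec-number}

In this section, we prove Theorem \ref{thm-sharp}. We use Schoen's universal upper bound for
global solutions, recorded in \cite{Pollack}; see also \cite[Section 3]{KMPS}. It states
that if $u^{4/(n-2)}g_{\Sp^n}$ is complete with scalar curvature $n(n-1)$ on the complement
of a nonempty finite set $\Lambda\subset\Sp^n$, then $u\le C(n)\dist(\cdot,\Lambda)^{-\gamma}$.

Let $u$ be a positive solution of \eqref{eq-flat} in $\R^n\setminus\Lambda$, where $\Lambda$
is a nonempty finite set of nonremovable singularities. By \cite{CGS}, its metric is
complete at $\Lambda$, and either smooth or complete at infinity. Given $x$, we translate
and dilate so that $x=0$ and $\dist(x,\Lambda)=1$. Schoen's bound then gives
\begin{equation}\label{eq-universal}
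u(x)\le C(n)\dist(x,\Lambda)^{-\gamma}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
(i) After a dilation, $u_*$ is defined in $B_2\setminus\{0\}$. Let $\Lambda_N\ni0$ be the
set of nonremovable singularities of $u_N$. We pass to subsequences freely. By
\eqref{eq-universal}, $u_N$ converges to a solution $u_\infty\ge0$, in $L^1(B_1)$ and
smoothly off a set of at most $K$ points. By the strong maximum principle, $u_\infty$ is
either positive or identically zero.

Suppose that the conclusion fails. Then neither $u_\infty$ nor any $u_N$ coincides with
$u_*$ near $0$. Set
$$w_N=u_N-u_*,\qquad m_N(r)=\int_{B_r}|w_N|\,dx>0.$$
We will bound the vanishing order of $w_N$ at $0$ independently of $N$. By
\eqref{eq-universal}, the convexity of $s\mapsto s^p$, and \cite[Lemma 1]{KMPS},
\begin{align}
|\Delta w_N|&\le C\dist(x,\Lambda_N)^{-2}|w_N|&&\text{in }B_1\setminus\Lambda_N,
\label{eq-w1}\\
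-\Delta w_N&\ge-C|x|^{-2}|w_N|&&\text{in distributions in }B_1\setminus\{0\}.
\label{eq-w2}
\end{align}
Call a sequence $r_N\in(0,1]$ {\it good} if $\liminf m_N(\vartheta r_N)/m_N(r_N)>0$ for
every $\vartheta\in(0,1)$. The sequence $r_N=1$ is good, since $u_\infty-u_*$ does not
vanish identically near $0$. If $r_N$ is good, so is $\vartheta r_N$ for any fixed
$\vartheta\in(0,1)$.

{\it Step 1.} We prove that $r_N$ is good if $\liminf m_N(r_N/2)/m_N(r_N)>0$.

Otherwise, the functions $W_N(x)=r_N^nw_N(r_Nx)/m_N(r_N)$, which have norm one in
$L^1(B_1)$, tend to zero in some $L^1(B_\vartheta)$ along a subsequence. By \eqref{eq-w2},
the measures $\Delta W_N$ are locally uniformly bounded in $B_1\setminus\{0\}$. Hence a
subsequence converges in $L^1_{\rm loc}(B_1)$ to a function $W$. It vanishes in
$B_\vartheta$, but not identically in $B_{1/2}$. By \eqref{eq-w1}, off a finite set we have
$W\in W^{2,2}_{\rm loc}$ and, locally, $|\Delta W|\le C|W|$. This contradicts unique
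continuation \cite{Aronszajn}.

{\it Step 2.} Let $b_N$ be good. We prove that there are $\sigma$ and $C$ such that, for
large $N$,
\begin{equation}\label{eq-gap}
m_N(b_N)\le(b_N/a)^\sigma m_N(a),\qquad m_N(2a)\le Cm_N(a),
\end{equation}
whenever $0<a\le b_N/8$ and $\Lambda_N$ does not meet $\{a/16<|x|<2b_N\}$.

We drop the index $N$. By \eqref{eq-w1}, $|\Delta w|\le C|x|^{-2}|w|$ for
$a/8\le|x|\le b$. Apply Lemma \ref{lem-Carleman}, with $-\tau$ in place of $\tau$, to $w$
times a cutoff which equals $1$ on $\{a/2\le|x|\le b/4\}$ and is supported in
$\{a/4\le|x|\le b/2\}$. For large $\tau$, the term containing $\Delta w$ is absorbed. On the
two transition annuli, interior estimates bound $|w|+|x||\nabla w|$ by $Ca^{-n}m(a)$ and
$Cb^{-n}m(b)$, respectively. With $\sigma=\tau+1+n/2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq-three}
m(r)\le C_2(4r/a)^\sigma m(a)+C_2(4r/b)^\sigma m(b)\quad\text{for }a\le r\le b/4,
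\end{equation}
where $C_2$ is independent of $\tau$, $a$, and $N$. Since $b_N$ is good, $m(b)\le C_3m(b/8)$.
Fix $\tau$ so large that $C_2C_32^{-\sigma}\le1/2$. Then \eqref{eq-three} with $r=b/8$ gives
the first inequality in \eqref{eq-gap}. Substituting it in \eqref{eq-three} with $r=2a$
gives the second.

{\it Step 3.} We now reach a contradiction. Let $b_N$ be good. After passing to a
subsequence and multiplying $b_N$ by a small constant, we may assume that
$$s_N=\max\{|y|:\ y\in\Lambda_N\cap B_{2b_N}\}$$
satisfies $s_N/b_N\to0$, and is either always zero or always positive. In the second case,
Step 2 with $a=16s_N$ and Step 1 show that $32s_N$ is good. Then $s_N/4$ is good as well.
Replacing $b_N$ by $s_N/4$ lowers the number of points of $\Lambda_N\cap B_{2b_N}$.

After at most $K$ repetitions, we have a good sequence with $\Lambda_N\cap B_{2b_N}=\{0\}$.
Now \eqref{eq-gap} holds for all small $a$, with $\sigma$ independent of $N$. Fix a large
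$N>\sigma$. Since $m_N(a)=O(a^{N+n})$ as $a\to0$, we get $m_N(b_N)=0$. This contradiction
proves (i).

(ii) Fix $y_0\ne0$. Let $M$ be the quotient of $\R^n\setminus\{y_0\}$ by the dilation
$x\mapsto y_0+2(x-y_0)$. Its conformal class contains a product metric on
$\Sp^1\times\Sp^{n-1}$, and so has positive Yamabe invariant. Choose a representative which
is Euclidean near the image of $0$. Apply Theorem \ref{thm-ML} at this point to
$u_1=|x|^{-\gamma}\psi(-\ln|x|)$, and lift the resulting metric. We obtain a positive
solution $u_*$ of \eqref{eq-flat} off a countable closed set. It satisfies
\eqref{eq-leading} and is singular at each of the infinitely many points in the orbit of
$0$. The complement of a countable closed set in $\R^n$ is connected. By unique
continuation, $u_*$ cannot coincide near $0$ with a solution which has only finitely many
singularities.
\end{proof}

\end{document}
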